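\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\B{\mathcal{B}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\bf Convex Integer Optimization by Fewer Linear Counterparts than Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to lower order factors, how many linear optimization problems over a finite set $S\subset\Z^n$ must be solved to maximize $f(Wx)$ over $S$. Here $f$ is convex, $S$ has edge complexity at most $e$, and $W$ is an integer $d\times n$ matrix with entries of absolute value at most $p$. The algorithm of Onn and Rozenblit solves about $(2ep+1)^{d(d-1)}$ such counterparts, one for each vertex that $\conv(WS)$ may have. We show that the optimal number is
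$$\left(2\lfloor e/2\rfloor p+1\right)^{d(d-1)}\,2^{o(d^2)},$$
uniformly in $e$ and $p$. For fixed $d$ our algorithm takes polynomial time and still lists all vertices.

For matroids, the number of counterparts needed to list the vertices is exactly the width of a poset of threshold sets. With binary criteria this is $2^{(1+o(1))d^2}$, while the best previous bound was $3^{(1+o(1))d^2}$.
\end{abstract}

\section{Introduction}

Let $S\subset\Z^n$ be finite and nonempty, let $W$ be an integer $d\times n$ matrix, and let $f:\R^d\to\R$ be convex. This article concerns the problem
\begin{equation}\label{problem}
\max\,\{f(Wx)\ :\ x\in S\}
\end{equation}
and the related task of listing the vertices of $\conv(WS)$. The function $f$ is given by a comparison oracle. The set $S$ is given by an oracle which, for $w\in\Z^n$, returns a maximizer of $wx$ over $S$. Each call to the latter oracle is a {\em linear counterpart}.

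Building on the edge-direction method of \cite{OR}, Onn and Rozenblit \cite{ORo} defined the {\em edge complexity} $e(S)$ as the least $e$ such that each edge of $\conv(S)$ has an integer direction $g$ with $\|g\|_1\le e$. Put $K_q:=\{0,\pm1,\dots,\pm q\}^d$, and let $z(d,q)$ be the number of vertices of the zonotope generated by $K_q$. Suppose that $e(S)\le e$ and $\|W\|_\infty:=\max|W_{i,j}|\le p$. Their main theorem \cite[Theorem 2.3]{ORo} and its proof show that $\conv(WS)$ has at most
$$z(d,ep)\ \le\ 2(2ep+1)^{d(d-1)}$$
vertices, and that $z(d,ep)$ counterparts suffice to list them and to solve (\ref{problem}).

For the bases of a matroid and $W\in\{0,\dots,p\}^{d\times n}$, Deza, Manoussakis and Onn \cite{DMO} proved that the largest number of vertices is exactly $z(d,p)$, and solved (\ref{problem}) with that many counterparts. Deza, Pournin and Rakotonarivo \cite{DPR} showed that the logarithm of this number grows quadratically in $d$. These works spend one counterpart on each potential vertex, and take the number of vertices as the complexity of the problem. We show that far fewer counterparts are needed. For instance, $z(2,1)=8$ and $z(d,1)=3^{(1+o(1))d^2}$, and yet the following holds.

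\medskip\noindent{\bf Corollary \ref{binary}\ }
{\em Over matroids with $d$ binary criteria, the optimal number of counterparts for (\ref{problem}) is $2^{(1+o(1))d^2}$. For $d=2$, four counterparts give all vertices and a fifth gives an optimal basis.}

\medskip
In general, let $L(d,e,p)$ be the least number of counterparts with which a deterministic algorithm finds an optimal solution of (\ref{problem}) for all $n,S,W,f$ with $e(S)\le e$ and $\|W\|_\infty\le p$. The queries may be arbitrary and adaptive. If $e=1$, then $\conv(S)$ is a box and the two queries $\pm(1,\dots,1)$ reveal it. So we assume $d,e\ge2$ and $p\ge1$, and write
$$k:=\lfloor e/2\rfloor,\qquad \rho:=2kp+1 .$$
All constants implied by $O(\cdot)$ in this article are absolute. Our main results are the following.

\medskip\noindent{\bf Theorem \ref{main}\ }
{\em The vertices of $\conv(WS)$ can be listed, and (\ref{problem}) solved, with at most
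$$\rho^{\,d(d-1)}\,d^{\,O(d\min\{e,\,d^{2/3}\})}$$
counterparts, in polynomial time for fixed $d$. All queries but the last have the form $hW$, with $h$ in a set that depends only on $d,e,p$.}

\medskip\noindent{\bf Theorem \ref{lower}\ }
{\em We have $L(d,e,p)\ge z(d,kp)\ge\rho^{\,d(d-1)}\,d^{-O(d)}$.}

\medskip
Thus $L(d,e,p)^{1/(d(d-1))}=(1+o(1))\rho$ as $d\to\infty$, uniformly in $e$ and $p$. For fixed $e$, the value of $\log L(d,e,p)$ is determined up to an error of order $d\log d$. Since $(2ep+1)/\rho\ge5/3$, Lemma \ref{chambers} below shows that the saving over $z(d,ep)$ is always a factor of at least $(5/3)^{(1-o(1))d^2}$. The saving concerns oracle calls, since there can be $z(d,ep)$ vertices to list.

The algorithm interpolates. The map sending a linear function to the vertex that maximizes it lies in a known linear space, and we prove that this space has small dimension. Spaces of this kind are classical in the study of Minkowski summands, see \cite{McM}. For graphical zonotopes their dimension is the number of cliques \cite{PPP}. We use iterated jumps along flags, which go back to Hadwiger \cite{Had} and to Varchenko and Gelfand \cite{VG}. The new part is the counting of the flags along which a jump can occur.

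Section 2 proves the upper bound and Section 3 the lower bound. Section 4 gives the exact answer for matroids, and Section 5 lists what remains open. Polynomial time means polynomial in $n,e,p$ and the binary length of the oracle answers.

\section{Edge complexity and interpolation of projections}

Fix $q\ge1$ and write $K:=K_q$ and $Q:=2q+1$. The {\em chambers} of a finite set $E\subset\R^d$ are the components of the complement of the hyperplanes $v^\perp$, $0\ne v\in E$. So $K$ has $z(d,q)$ chambers. Recall that $D\ge1$ linear hyperplanes cut a space of dimension $t\ge1$ into at most $2D^{t-1}$ chambers. Also, for a lattice $\Lambda\subset\Z^d$ of rank $m$ and a prime $\ell$,
\begin{equation}\label{residue}
|K\cap(\Lambda+\ell\Z^d)|\ \le\ Q^m\lceil Q/\ell\rceil^{d-m},
\end{equation}
because on $\Lambda+\ell\Z^d$ some $m$ coordinates determine the others modulo $\ell$.

Let $\V_q$ be the linear space of maps $\phi$ from the chambers of $K$ to $\R^d$ whose values on two chambers with a common wall in $v^\perp$ always differ by a multiple of $v$. The {\em vertex map} $\phi_P$ of a polytope $P\subset\R^d$ sends a generic $h$ to its maximizer over $P$. If all edges of $P$ have directions in $K$, then $\phi_P\in\V_q$. Indeed, $\phi_P$ is constant on each chamber, and its values on adjacent chambers both maximize every $h$ in the common wall. This applies to $P=\conv(WS)$ with $q=ep$, since every edge of $P$ is parallel to the image of an edge of $\conv(S)$.

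A {\em flag} of length $m$ is a chain $\F=(F_1\subset\dots\subset F_m)$ of subspaces of $\R^d$ with $\dim F_i=i$. We put $F_0=\{0\}$ and allow $m=0$. An {\em extension} of $\F$ is a flag obtained by appending one subspace. Choose nonzero $n_i\in F_i\cap F_{i-1}^\perp$. For $\phi\in\V_q$, let $\partial_\emptyset\phi:=\phi$ and define, for generic $y\in F_m^\perp$ and small $\epsilon>0$,
$$\partial_\F\phi(y):=\psi(y+\epsilon n_m)-\psi(y-\epsilon n_m),\qquad
\psi:=\partial_{(F_1,\dots,F_{m-1})}\phi .$$
This is linear in $\phi$, and the choice of the $n_i$ affects only its sign. We call $\F$ {\em active} for $\phi$ if $\partial_\F\phi$ is not identically zero. Initial segments of active flags are active. We use two more simple facts.
\begin{enumerate}
\item[(A)] If $\phi$ is constant on the chambers of $E$, then $\partial_\F\phi$ is constant on the chambers cut in $F_m^\perp$ by the $v^\perp$ with $v\in E\setminus F_m$. Moreover, every active flag has the form $F_i=\lin(v_1,\dots,v_i)$ with $v_i\in E$.
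\item[(B)] The function $\partial_\F\phi$ is constant on the chambers cut in $F_m^\perp$ by those $G^\perp$ for which $(\F,G)$ is an active extension.
\end{enumerate}
Fact (A) follows by induction on $m$. For (B), move along a generic segment in such a chamber. The jump across each hyperplane met on the way is zero.

\begin{lemma}\label{exchange}
Let $\F$ be a flag of length $m$ which is active for $\phi\in\V_q$, and let $1\le i<m$. Then another active flag differs from $\F$ only in position $i$. If $i=1$, there are at least two such flags.
\end{lemma}
\begin{proof}
For $F_{i-1}\subset G\subset F_{i+1}$ with $\dim G=i$, let $\F[G]$ be $\F$ with $F_i$ replaced by $G$. Take a generic $y\in F_{i+1}^\perp$, and follow $\partial_{(F_1,\dots,F_{i-1})}\phi$ around a small circle with center $y$ in the plane $y+(F_{i+1}\cap F_{i-1}^\perp)$. The value changes only at finitely many hyperplanes $G^\perp$. Each is crossed twice, in opposite directions, and the two changes add up to $\pm\partial_{(F_1,\dots,F_{i-1},G,F_{i+1})}\phi(y)$, with a sign independent of $y$. The total change is zero. Taking the remaining jumps gives
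$$\sum_G\pm\,\partial_{\F[G]}\phi\ =\ 0 .$$
So wherever one term is nonzero, another one is. If $i=1$, the term of $G$ takes values in the line $G$, so at least three terms are nonzero.
\end{proof}

\begin{lemma}\label{spanning}
If $(F_1,\dots,F_m)$ is active for some $\phi\in\V_q$ and $m\ge1$, then $(K\cap F_m)\setminus F_{m-1}$ spans $F_m$.
\end{lemma}
\begin{proof}
It suffices to show that no two hyperplanes $U,U'$ of $F_m$ cover $K\cap F_m$. For $m\le2$ this follows from (A) and Lemma \ref{exchange}. Let $m\ge3$, and suppose that every active flag $(G_1,\dots,G_{m-1},F_m)$ has $G_{m-1}\in\{U,U'\}$. An exchange in position $m-1$ shows that every such flag has $G_{m-2}=U\cap U'$. An exchange in position $m-2$ then gives a contradiction. So some such flag has $G_{m-1}\ne U,U'$. By induction, $U\cup U'$ does not cover $K\cap G_{m-1}$.
\end{proof}

We can now bound the dimension of $\V_q$. The idea is that a typical extension of a flag comes from a simplex that fits in $K$. A wide simplex has few translates in $K$, and narrow simplices are few.

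\begin{lemma}\label{dimension}
For all $d\ge2$ and $q\ge1$ we have $\dim\V_q\le(q+1)^{d(d-1)}\,d^{\,O(d^{5/3})}$.
\end{lemma}
\begin{proof}
As $\dim\V_q\le2dQ^{d(d-1)}$, we may assume that $d$ is large. Put
$$r:=q+1,\qquad \delta:=r/d,\qquad m:=\lceil d^{1/3}\rceil,\qquad D:=\lceil d^{\,cd^{2/3}}\rceil\,r^d,$$
with $c$ a large absolute constant. Call a flag {\em admissible} if it is active for some member of $\V_q$. For a tuple $b=(b_1,\dots,b_m)$ of vectors in $\Z^d$, set $b_0:=0$ and
$$w_j(b):=1+\max_{0\le i\le m}b_{i,j}-\min_{0\le i\le m}b_{i,j}\qquad(1\le j\le d).$$
Call an $m$-dimensional subspace $F$ {\em narrow} if it is spanned by such a tuple with $\sum_jw_j(b)\le dr$. For any $m$-dimensional $F$, the usual volume argument partitions $F\cap[-2q,2q]^d$ into at most $(1+8q/\delta)^m\le(9d)^m$ {\em cells} of diameter at most $\delta$ in the maximum norm.

\medskip\noindent{\em Step 1: an admissible flag of length $m$ whose last member $F$ is not narrow has at most $D$ admissible extensions.}

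Let $G$ give such an extension, and let $\Lambda:=F\cap\Z^d$. By Lemma \ref{spanning}, $G$ has a basis $a_0,\dots,a_m\in K\setminus F$. Any one $a_i$ determines $G$. Changing signs, assume that the images of the $a_i$ in $(G\cap\Z^d)/\Lambda\cong\Z$ are positive.

Suppose that some image exceeds $1$. Then $a_i\in\Lambda+\ell\Z^d$ for some $i$ and some prime $\ell$. This prime divides all maximal minors of the matrix formed by $a_i$ and a basis of $F$ taken from $K$. Hence $\ell\le(m+1)!\,q^{m+1}$. We have $\lceil Q/\ell\rceil\le\min\{r,4r/\ell\}$ for $\ell<Q$, and $\lceil Q/\ell\rceil=1$ otherwise. Summing (\ref{residue}) over $\ell$, the number of such $G$ is at most
$$2^{m+3}r^d+2^m(m+1)!\,r^{2m+1}\ \le\ D/2 .$$

Suppose instead that all images equal $1$. Then the vectors $b_i:=a_i-a_0$ span $F$ and lie in $[-2q,2q]^d$. Sort these extensions into at most $(9d)^{m^2}$ classes according to the cells containing $b_1,\dots,b_m$. In each class fix one tuple $b'$ that occurs. For every member of the class, the conditions $a_0+b_i\in K$, $0\le i\le m$, leave at most $2r-w_j(b')+2\delta$ values for the $j$-th coordinate of $a_0$. These numbers are positive, and their mean is below $r+2\delta$ because $F$ is not narrow. So their product is at most $(1+2/d)^dr^d\le8r^d$. This gives at most $8(9d)^{m^2}r^d\le D/2$ further extensions.

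\medskip\noindent{\em Step 2: fewer than $D^m$ admissible flags of length $m$ end in a narrow subspace.}

Let $F$ be narrow, as witnessed by $b$, and let $Z:=F\cap\Z^d\cap[-\delta,\delta]^d$. Each cell contains at most $|Z|$ integer points. So by (A), at most $(9d)^{m^2}|Z|^m$ admissible flags end in $F$.

On the other hand, $F$ has at least $(|Z|/2)^m$ ordered bases of the form $(b_1+z_1,\dots,b_m+z_m)$ with $z_i\in Z$. To see this, perturb one vector at a time, and note that at least one of $\pm z_i$ preserves independence. All these bases satisfy $\sum_jw_j\le(d+2)r$. Hence the number of flags in question is at most $2^m(9d)^{m^2}N$, where $N$ is the number of all integer tuples with $\sum_jw_j\le(d+2)r$.

There are $\binom{(d+2)r}{d}\le(6r)^d$ possible vectors $(w_1,\dots,w_d)$, and each has $\prod_jw_j\le8r^d$. Given $w_j$, the sequence $(0,b_{1,j},\dots,b_{m,j})$ is determined by two distinct positions holding a minimum and a maximum, and by the excess of the other $m-1$ entries over the minimum. This leaves at most $(m+1)^2w_j^{m-1}$ choices. Therefore $N\le6^d(m+1)^{2d}8^mr^{md}$, and the number of flags is at most $d^{O(d)}r^{md}<D^m$.

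\medskip\noindent{\em Step 3: a small family of linear functionals separates $\V_q$.}

Let $\B_{m+1}$ consist of all admissible flags of length $m+1$. For $i=m,\dots,0$, let $\B_i$ consist of the flags of length $i$ with more than $D$ extensions in $\B_{i+1}$. Steps 1 and 2 give $|\B_m|<D^m$. Since $|\B_i|\le|\B_{i+1}|/D$, the set $\B_0$ is empty.

Consider an admissible flag $\F\notin\B_i$ of length $i\le m$. Its extensions in $\B_{i+1}$ give at most $D$ hyperplanes in $F_i^\perp$, and so at most $2D^{d-i-1}$ chambers. Fix a generic point $y$ in each chamber, and record the $d$ coordinates of $\partial_\F\phi(y)$. Over all such $\F$, the number of recorded functionals is, by (A), at most
$$\sum_{i=0}^m2d\,Q^{di}D^{d-i-1}\ \le\ r^{d(d-1)}d^{\,O(d^{5/3})}.$$
Now let $0\ne\phi\in\V_q$. The empty flag is active for $\phi$ and is not in $\B_0$. Take the largest $i\le m$ for which some flag $\F\notin\B_i$ of length $i$ is active for $\phi$. All active extensions of $\F$ lie in $\B_{i+1}$. By (B), the nonzero function $\partial_\F\phi$ is constant on each of the chambers above. So some recorded functional is nonzero on $\phi$.
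\end{proof}

So far only the product $ep$ has mattered. To handle odd $e$, and to get a better error term for small $e$, we lift active flags to $\R^n$.

\begin{lemma}\label{lifting}
Let $e(S)\le e$, and let $(F_1,\dots,F_m)$, $m\ge1$, be active for the vertex map of $\conv(WS)$. Then there are $g_1,\dots,g_m,b_1,\dots,b_m\in\Z^n$, each of $1$-norm at most $e$, such that for all $i$,
\begin{equation}\label{lift}
F_i=\lin(Wg_1,\dots,Wg_i),\quad g_i\in\lin(b_1,\dots,b_m),\quad
\sum_{j\notin\supp(b_1)}|b_{i,j}|\le k .
\end{equation}
\end{lemma}
\begin{proof}
Let $P:=\conv(WS)$. Let $X$ consist of the lexicographically largest point of each fiber of $W:\conv(S)\to P$. If $X$ meets the relative interior of a face $\Gamma$ of $\conv(S)$, then $\Gamma\subseteq X$. Indeed, a feasible improving direction within a fiber at some point of $\Gamma$ is also feasible at every relative interior point of $\Gamma$. So $X$ is a union of faces, and $W$ maps it bijectively onto $P$. Inclusion--exclusion gives an identity of indicator functions
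$$[P]=\sum_{\Gamma\subseteq X}c_\Gamma[W\Gamma],\qquad c_\Gamma\in\Z .$$
Linear relations among indicators of nonempty polytopes also hold among their support functions. (Intersect with the half-space $hy\ge t$, take Euler characteristics, and integrate in $t$.) Taking gradients gives $\phi_P=\sum c_\Gamma\phi_{W\Gamma}$. Hence our flag is active for some $\phi_{W\Gamma}$. From now on, activity refers to this map.

The matrix $W$ is injective on the linear space $T$ parallel to $\Gamma$, so subspaces of $WT$ lift uniquely to $T$. By (A), every active flag is spanned by images of primitive edge-directions of $\Gamma$. This provides the $g_i$.

Among the active flags ending in $F_m$, choose one whose first member lifts to a line $\R v$ with $v$ primitive and $\|v\|_1$ as large as possible. Then $\|v\|_1\le e$. Consider all active flags $(G_1,\dots,G_m)$ with $G_1=\R Wv$ and $G_m=F_m$. If $m\ge2$, their planes $G_2$ span $F_m$. For otherwise these planes lie in a hyperplane $U$ of $F_m$. Choose such a flag and an index $i$ with $G_i\not\subseteq U$ so that $i$ is least. Then $i\ge3$ and $G_{i-1}=G_i\cap U$, and an exchange in position $i-1$ contradicts minimality.

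Let $\Pi$ be the lift of one of these planes, and write $\Pi\cap\Z^n=\Z v+\Z b$. By Lemma \ref{exchange} and the choice of $v$, there are two nonparallel vectors
$$a=sv+tb,\qquad a'=s'v+t'b,\qquad s,s',t,t'\in\Z,\quad t\ge t'\ge1,$$
with $\|a\|_1,\|a'\|_1\le\|v\|_1$. Let $\nu(x)$ be the $1$-norm of the part of $x$ outside $\supp(v)$.

If $t\ge2$, add a multiple of $v$ to $b$ so that $|s|\le t/2$. Then $b=(a-sv)/t$ has $\|b\|_1\le e$ and $\nu(b)\le e/2$. If $t=1$, then $a-a'$ is a nonzero integer multiple of $v$, so
$$\|v\|_1\ \le\ \|a-a'\|_1\ \le\ \|a\|_1+\|a'\|_1-2\nu(a)\ \le\ 2\|v\|_1-2\nu(a).$$
Thus $\nu(a)\le e/2$, and we replace $b$ by $a$. In both cases $\Pi=\lin(v,b)$ with $\|b\|_1\le e$ and $\nu(b)\le k$. Finally, extend $b_1:=v$ by such vectors $b$ to a basis of the lift of $F_m$.
\end{proof}

\begin{theorem}\label{main}
Let $e(S)\le e$ and $\|W\|_\infty\le p$. The vertices of $\conv(WS)$ can be listed, and (\ref{problem}) solved, with at most
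$$\rho^{\,d(d-1)}\,d^{\,O(d\min\{e,\,d^{2/3}\})}$$
counterparts, in polynomial time for fixed $d$. All queries but the last have the form $hW$, with $h$ in a set that depends only on $d,e,p$.
\end{theorem}
\begin{proof}
Let $q:=ep$ and $P:=\conv(WS)$. We first define a space $\V\subseteq\V_q$, depending only on $d,e,p$, which contains $\phi_P$ and whose dimension obeys the stated bound.

If $e>d^{2/3}$, take $\V:=\V_q$. Since $q+1\le(1+2/e)\rho$, Lemma \ref{dimension} gives the bound.

Now let $e\le d^{2/3}$. Let $\cR$ consist of the empty flag and of all flags of length $m\le d-1$ that satisfy (\ref{lift}) for some integer $d\times de$ matrix $M$ in place of $W$, with $\|M\|_\infty\le p$, and some $g_i,b_i\in\Z^{de}$ of $1$-norm at most $e$. Put
$$\V:=\{\phi\in\V_q\ :\ \partial_\F\phi=0\text{ for all }\F\notin\cR\text{ of length at most }d-1\}.$$
The vectors in Lemma \ref{lifting} involve at most $me$ coordinates altogether, so $\phi_P\in\V$.

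To bound $|\cR|$, note that each $g_i$ and each $b_i$ has at most $2^e\binom{de+e}{e}\le(9d)^e$ possible values. Once these are fixed, the flag is determined by $Mb_1,\dots,Mb_m$. Divide $[-p,p]$ into $2d$ intervals of length $p/d$. For a row $w$ of $M$, specify the interval containing $w_j$ for each $j\in\supp(b_1)$, in at most $(2d)^e$ ways. Each integer $wb_i$ is then confined to an interval of length $2kp+ep/d$, and so takes at most $(1+2/d)\rho$ values. Hence
$$|\cR|\ \le\ \sum_{m=0}^{d-1}(9d)^{2em}\left(8(2d)^e\rho^m\right)^d\ \le\ \rho^{\,d(d-1)}d^{\,O(de)}.$$
For $0\ne\phi\in\V$, take a longest active flag $\F$ among those of length at most $d-1$. Then $\F\in\cR$. Either $\partial_\F\phi$ is constant, by (B), or it is defined on a line and is constant on both rays. So two evaluations for each flag in $\cR$ separate $\V$, and $\dim\V\le2d|\cR|$.

In either case there is a set $H$ of at most $\dim\V$ integer points, each inside a chamber of $K$, such that members of $\V$ are determined by their values on $H$. If the oracle answers the query $hW$ with $x_h$, then $\phi_P(h)=Wx_h$. So the queries with $h\in H$ determine $\phi_P$, whose values are the vertices of $P$. By convexity, a vertex $\phi_P(h^*)$ with the best value of $f$ maximizes $f$ over $P$. The query $h^*W$ then returns an optimal solution.

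For fixed $d$, the chambers and faces of the arrangement can be listed in polynomial time, see \cite{OR}, and so can the flags spanned by vectors of $K$. The set $\cR$ is needed only when $e\le d^{2/3}$, and then exhaustive search lists it in time polynomial in $p$. By (A), each condition $\partial_\F\phi=0$ amounts to polynomially many signed sums of $2^m$ values of $\phi$ being zero. Thus $\V$ is given by a linear system of polynomial size, and Gaussian elimination finds both $H$ and $\phi_P$.
\end{proof}

The resulting procedure is summarized below.

\medskip\noindent
\begin{tabular}{p{0.95\textwidth}}
\hline
{\bf Interpolation Algorithm (of Theorem \ref{main})}\\[2pt]
1. {\bf Preprocessing:} From $d,e,p$, compute $\V$ and $H$.\\
2. {\bf Sampling:} For each $h\in H$, obtain a maximizer $x_h\in S$ of $hW$.\\
3. {\bf Interpolation:} Find the unique $\phi\in\V$ with $\phi(h)=Wx_h$ on $H$, and output its set of values.\\
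4. {\bf Optimization:} Find $h^*$ maximizing $f(\phi(h))$, and output a maximizer $x^*\in S$ of $h^*W$.\\
\hline
\end{tabular}

\medskip
There is a gain in small dimensions too. The adjacency graph of the chambers is bipartite, and every chamber has two nonparallel walls. So a member of $\V_q$ that vanishes on one color class is zero. Choosing $H$ in the smaller class gives $L(d,e,p)\le\frac12z(d,ep)+1$ for every $d\ge2$.

\section{Sets requiring many linear counterparts}

We first need a lower bound on $z(d,q)$ that is uniform in $q$. We follow the plan of Zuev \cite{Zu} for threshold functions. An arrangement has at least as many chambers as intersection subspaces, and these are numerous if random vectors tend to span no further points of the cube. For sign vectors the latter property was established, with increasing precision, in \cite{Od,KKS,Xie}. Our treatment of large primes follows the sieve of Ekedahl \cite{Ek}.

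\begin{lemma}\label{chambers}
For all $d\ge2$ and $q\ge1$ we have $z(d,q)\ge(2q+1)^{d(d-1)}d^{-O(d)}$.
\end{lemma}
\begin{proof}
It suffices to find that many subspaces spanned by vectors of $K$. By \cite[Theorem 3]{BHPT}, the integer vectors of Euclidean length at most $q$ span at least $c_dq^{d(d-1)}$ hyperplanes when $q$ is large, where $c_d>0$. So we may assume that $d$ is large. Below, $o(1)$ refers to $d\to\infty$ and is uniform in $q$.

Let $B:=\{y\in K_{2q}:\|y\|_1\le Qd^{2/3}\}$. Since $\sum_{t\in\Z}\exp(-12|t|/Q)\le1+Q/6\le Q/2$, we have
$$|B|\ \le\ \exp(12d^{2/3})(Q/2)^d\ \le\ (2Q/3)^d .$$
For $x_1,\dots,x_i\in K$, let $F_i$ be their span and $\Lambda_i$ the lattice they generate. Call the sequence {\em good} if
\begin{enumerate}
\item[(i)] $\dist(x_l,F_{l-1})\ge10^{-3}Q\sqrt{d-l+1}$ for all $l\le i$;
\item[(ii)] $\Lambda_i=F_i\cap\Z^d$;
\item[(iii)] $\Lambda_i\cap B=\{0\}$ and $\Lambda_i\cap K=\{0,\pm x_1,\dots,\pm x_i\}$.
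\end{enumerate}
Let $s$ be the largest integer with $Q^{d-s}\ge d^2$. We claim that a good sequence of length $i-1<s$ stays good with probability at least $1/20$ when a uniformly random $x\in K$ is appended. Given the claim, (ii) and (iii) show that good sequences of length $s$ span at least $(Q^d/20)^s/(2^ss!)$ subspaces. This proves the lemma, since $Q^s>Q^{d-1}/d^2$.

To prove the claim, put $j:=d-i+1\ge2$. Then $Q^{j-1}\ge d^2$, so $Q\to\infty$ whenever $j$ is bounded.

\smallskip\noindent{\em Condition (i).}
The coordinates of $x$ have variance $\sigma^2\ge Q^2/14$ and fourth moment at most $3\sigma^4$. So $\dist(x,F_{i-1})^2$ has mean $\sigma^2j$ and variance at most $2\sigma^4j$. For $j>100$, Chebyshev's inequality bounds the probability of failure by $8/j<0.08$.

For $j\le100$, take a unit vector $u\perp F_{i-1}$ and an independent $\xi$ uniform in $[-\frac12,\frac12]^d$. Hyperplane sections of a unit cube have volume at most $\sqrt2$ by \cite{Ba}, so $u\cdot(x+\xi)$ has density at most $\sqrt2/Q$. Since $u\cdot\xi$ has variance $1/12$, we get $\Pr(|u\cdot x|<Q/100)\le\sqrt2/25+o(1)<0.08$.

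\smallskip\noindent{\em Condition (ii).}
If (i) holds and (ii) fails, then $x\in\Lambda_{i-1}+\ell\Z^d$ for some prime $\ell$. By (\ref{residue}), this has probability at most $(\lceil Q/\ell\rceil/Q)^j$ for each $\ell$. For $\ell<Q$, this is bounded both by $(2/3)^{j-2}4\ell^{-2}$ and by $(1/\ell+1/Q)^2$. Use the first bound for $j>100$ and the second for $j\le100$. As $\sum_\ell\ell^{-2}<0.46$, the primes below $Q$ contribute at most $1/2$.

For $\ell\ge Q$, fix a nonzero maximal minor $\Delta$ of $(x_1,\dots,x_{i-1})$, with $\Delta=1$ if $i=1$. Add one row and the column $x$ to obtain a minor $\Delta'$. Then $\Pr(\Delta'=0)\le1/Q\le1/3$. A nonzero minor has absolute value at most $(dQ)^d$, and so has $O(d\log d)$ prime factors $\ell\ge Q$. Any offending prime divides $\Delta'$. Each prime dividing $\Delta$ offends with probability at most $Q^{-j}$. For the others, condition on the $i$ coordinates of $x$ that occur in $\Delta'$. If $\ell\nmid\Delta$ offends, then the remaining $j-1$ coordinates are determined modulo $\ell$. So the primes $\ell\ge Q$ contribute at most $1/3+O(d\log d)Q^{1-j}=1/3+o(1)$.

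\smallskip\noindent{\em Condition (iii).}
Suppose that (i) holds and (iii) fails. Then either $x\in B$, which has probability $o(1)$, or
\begin{equation}\label{bad}
tx+\lambda\in K\cup B
\end{equation}
for an integer $t\ge1$ and a vector $\lambda\in\Lambda_{i-1}$ with $(t,\lambda)\ne(1,0)$. Here $t\le10^3\sqrt{d/j}$ by (i), and $\|\lambda\|_2\le2tQ\sqrt d$.

For each $t$ there are at most $\exp(ct\sqrt d)$ such $\lambda$, with $c$ absolute. To see this, let $\vartheta(a):=\sum_{y\in\Z}\exp(-ay^2)$ and $T:=t\sqrt d$. By Poisson summation, shifting $y$ by a real number does not increase this sum. Summing over the coefficients of $x_1,x_2,\dots$ in turn, in Gram--Schmidt coordinates, and using (i), we get
$$\sum_{\lambda\in\Lambda_{i-1}}\exp\left(-\frac{10^6\|\lambda\|_2^2}{Q^2T}\right)
\le\prod_{l\ge1}\vartheta(l/T)\le\exp\left(T\int_0^\infty\log\vartheta(a)\,da\right).$$
The integral is finite, and each $\lambda$ under consideration contributes at least $\exp(-O(T))$. This gives the count.

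For $t=1$ we have $\lambda\notin B$. So (\ref{bad}) has probability at most $\exp(-d^{2/3})+(2/3)^d$, because $\Pr(x+\lambda\in K)=\prod_l\max\{0,1-|\lambda_l|/Q\}$. For $2\le t\le\sqrt d/(4c)$, the probability is at most $2(2/3)^d$, and there are at most $\exp(d/4)$ vectors $\lambda$. Larger values of $t$ occur only for bounded $j$. For them the probability is at most $(2/t+1/Q)^d=o(1)^d$, and there are $\exp(O(d))$ pairs $(t,\lambda)$. In all three ranges the union bound is $o(1)$.

The total probability of failure is at most $0.08+1/2+1/3+o(1)<19/20$, as claimed.
\end{proof}

\begin{theorem}\label{lower}
We have $L(d,e,p)\ge z(d,kp)\ge\rho^{\,d(d-1)}\,d^{-O(d)}$.
\end{theorem}
\begin{proof}
The second inequality is Lemma \ref{chambers}. For the first, let $v_1,\dots,v_N$ be the nonzero vectors of $K_{kp}$, and put
$$X_0:=\{0,\pm1,\pm2\}^N\setminus\{\pm2\}^N,\qquad X_s:=X_0\cup\{2s\}\quad(s\in\{\pm1\}^N).$$
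The convex hull of each of these sets is a cube from which pairwise disjoint simplices have been cut at the corners. Its edges are parallel to unit vectors ${\bf1}_i$ or to vectors ${\bf1}_i\pm{\bf1}_j$. Repeating every coordinate $k$ times gives sets $S_0,S_s\subset\Z^{kN}$ of edge complexity at most $2k\le e$. Choose $W$ with $\|W\|_\infty\le p$ so that the $k$ columns belonging to coordinate $i$ sum to $v_i$. Let $f$ be the Euclidean distance from $\conv(WS_0)$.

Let $\Sigma$ be the set of the $z(d,kp)$ sign vectors $(\mathrm{sign}(hv_i))_i$ of generic $h\in\R^d$. If $s\in\Sigma$ comes from $h$, then $2s$ is the unique maximizer of $\sum_i(hv_i)x_i$ over the cube. So the optimal value of (\ref{problem}) is positive for $S_s$, whereas $f(Wx)=0$ on $S_0$.

Run an algorithm on $S_0$. Each query acts as a linear function $w$ on $\R^N$. If $s_iw_i\le0$ for some $i$, then $2s-s_i{\bf1}_i\in X_0$ is at least as good as $2s$, so the answer is also valid for $S_s$. Each query therefore excludes at most one $s$. With fewer than $|\Sigma|$ queries, the whole run is also a run on some $S_s$ with $s\in\Sigma$. Its output cannot be optimal for both $S_0$ and $S_s$.
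\end{proof}

Taking $s$ uniformly from $\Sigma$ shows that randomized algorithms with success probability $2/3$ need at least $z(d,kp)/3$ counterparts. Also, using $K_{ep}$, the full cube and $e$ repetitions gives a projection with exactly $z(d,ep)$ vertices. So the vertex bound of \cite{ORo} is attained.

\section{Matroids and threshold sets}

In this section $S\subset\{0,1\}^n$ is the set of bases of a matroid, and the columns of $W$ lie in $A:=\{0,\dots,p\}^d$. A {\em threshold set} is the intersection of $A$ with an open half-space. Let $\omega(d,p)$ be the largest size of an antichain of threshold sets under inclusion.

\begin{theorem}\label{matroid}
The least number of counterparts that suffices to list the vertices of $\conv(WS)$, for all such $S$ and $W$, is exactly $\omega(d,p)$. The least number that suffices to solve (\ref{problem}) is $\omega(d,p)$ or $\omega(d,p)+1$. For fixed $d$, the upper bounds are attained in polynomial time.
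\end{theorem}
\begin{proof}
For $U\subseteq A$, let $E(U)$ be the set of elements whose column lies in $U$, and let $\rk(U)$ be the rank of $E(U)$. For generic $h$, list $A$ as $a_1,\dots,a_N$ by decreasing value of $ha$. The sets $T_i:=\{a_1,\dots,a_i\}$ are threshold sets. By the greedy algorithm, the vertex maximizing $h$ is
\begin{equation}\label{greedy}
\sum_{i=1}^N\bigl(\rk(T_i)-\rk(T_{i-1})\bigr)a_i .
\end{equation}
So it suffices to find the ranks of all threshold sets. By Dilworth's theorem, these sets are covered by $\omega:=\omega(d,p)$ chains. For each chain, query the sum of the indicator vectors of the sets $E(T)$ with $T$ in the chain. Some basis meets all these nested sets in $\rk(T)$ elements simultaneously, so every optimal basis does. Thus $\omega$ counterparts give all vertices, and one more gives an optimal solution. For fixed $d$, the threshold sets can be listed in polynomial time, and the chains are found by bipartite matching.

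For the lower bound, fix an antichain of size $\omega$. It contains neither $\emptyset$ nor $A$. The function $g(U):=|U|(2N-|U|)$ on subsets of $A$ is strictly increasing, and for incomparable $U,U'$,
\begin{equation}\label{strict}
g(U)+g(U')-g(U\cup U')-g(U\cap U')=2\,|U\setminus U'|\,|U'\setminus U|\ge2 .
\end{equation}
For $T$ in the antichain, let $g_T$ be obtained from $g$ by adding $1$ to its value at $T$. Then $g_T$ is still nondecreasing and submodular. Let $W$ have $N^2$ copies of each $a\in A$ as its columns. By \cite{Ed}, the sets $I$ with $|I\cap E(U)|\le g(U)$ for all $U$ are the independent sets of a matroid $S$ with $\rk=g$. In the same way $g_T$ defines a matroid $S_T$ with $\rk=g_T$. Both have rank $N^2$, so $S\subseteq S_T$. Applying (\ref{greedy}) to an order in which $T$ is an initial segment shows that $\conv(WS_T)$ strictly contains $\conv(WS)$.

Run an algorithm on $S$, and let $I$ be a basis returned by the oracle. By (\ref{strict}), the sets $U$ with $|I\cap E(U)|=g(U)$ form a chain, which contains at most one member of the antichain. For every other member $T$, each basis of $S_T$ obtained from $I$ by a single exchange is a basis of $S$. So $I$ is locally optimal in $S_T$, and hence optimal. With fewer than $\omega$ queries, the algorithm therefore cannot distinguish $S$ from some $S_T$. It then fails to list the vertices, and it fails to solve (\ref{problem}) when $f$ is the distance from $\conv(WS)$.
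\end{proof}

\begin{corollary}\label{binary}
Over matroids with $d$ binary criteria, the optimal number of counterparts for (\ref{problem}) is $2^{(1+o(1))d^2}$. For $d=2$, four counterparts give all vertices and a fifth gives an optimal basis.
\end{corollary}
\begin{proof}
The number $\tau_d$ of threshold subsets of $\{0,1\}^d$ is $2^{(1+o(1))d^2}$ by \cite{Zu}. Sets of equal size form an antichain, so $\tau_d/(2^d+1)\le\omega(d,1)\le\tau_d$. The nontrivial threshold sets of the square consist of one, two or three consecutive corners. They are covered by the four rotations of one chain, so $\omega(2,1)=4$.
\end{proof}

For six binary criteria, the algorithm of \cite{DMO} uses $z(6,1)=5{,}722{,}536{,}960$ counterparts, whereas $\omega(6,1)<\tau_6=15{,}028{,}134$, see \cite{Mu}.

\section{Open problems}

For bounded $e$, our bounds on $L(d,e,p)$ differ by a factor $d^{O(d)}$. For unrestricted $e$ we proved only that they differ by $d^{O(d^{5/3})}$. Does $L(d,e,p)\le\rho^{\,d(d-1)}d^{O(d)}$ hold throughout? A first step would be to reduce the error term in Lemma \ref{dimension}.

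For matroids, we do not know whether the last counterpart in Theorem \ref{matroid} can be saved, or whether $\omega(d,p)$ is always attained by threshold sets of a single size.

Finally, Theorem \ref{main} applies to the totally unimodular, $n$-fold and multi-index transportation programs treated in \cite{ORo}, through the bounds on edge complexity given there. Theorem \ref{lower} does not address these narrower classes, and their optimal numbers of counterparts remain to be found.

\begin{thebibliography}{99}

\bibitem{Ba} K. Ball, Cube slicing in $\R^n$, Proc. Amer. Math. Soc. 97 (1986), 465--473.

\bibitem{BHPT} I. B\'ar\'any, G. Harcos, J. Pach, G. Tardos, Covering lattice points by subspaces, Period. Math. Hungar. 43 (2001), 93--103.

\bibitem{DMO} A. Deza, G. Manoussakis, S. Onn, Primitive zonotopes, Discrete Comput. Geom. 60 (2018), 27--39.

\bibitem{DPR} A. Deza, L. Pournin, R. Rakotonarivo, The vertices of primitive zonotopes, in: Polytopes and Discrete Geometry, Contemp. Math. 764, 2021.

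\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem{Had} H. Hadwiger, Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie, Springer, 1957.

\bibitem{KKS} J. Kahn, J. Koml\'os, E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, J. Amer. Math. Soc. 8 (1995), 223--240.

\bibitem{McM} P. McMullen, Weights on polytopes, Discrete Comput. Geom. 15 (1996), 363--388.

\bibitem{Mu} S. Muroga, Threshold Logic and its Applications, Wiley, 1971.

\bibitem{Od} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{OR} S. Onn, U. G. Rothblum, Convex combinatorial optimization, Discrete Comput. Geom. 32 (2004), 549--566.

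\bibitem{ORo} S. Onn, M. Rozenblit, Convex integer optimization by constantly many linear counterparts, arXiv:1208.5639. Journal version: M. Melamed, S. Onn, Linear Algebra Appl. 447 (2014), 88--109.

\bibitem{PPP} A. Padrol, V. Pilaud, G. Poullot, Deformed graphical zonotopes, arXiv:2111.12422.

\bibitem{VG} A. N. Varchenko, I. M. Gelfand, Heaviside functions of a configuration of hyperplanes, Funct. Anal. Appl. 21 (1987), 255--270.

\bibitem{Xie} X. Xie, Boolean threshold functions, neuron capacity, and memory retrieval, arXiv:2609.29756.

\bibitem{Zu} Yu. A. Zuev, Asymptotics of the logarithm of the number of threshold functions of the algebra of logic, Soviet Math. Dokl. 39 (1989), 512--513.

\end{thebibliography}

\end{document}
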